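\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\bw}{\mathbf w}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Elementary asymptotics for nonparametric\\ covariate-adjusted regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniform rate and the asymptotic normality obtained by Delaigle, Hall and Zhou for kernel regression on multiplicatively distorted data. Entropy bounds, chaining and estimates of the derivatives of the first stage are replaced by conditioning and two second moment calculations. A single argument covers the Nadaraya-Watson and local linear estimators. It needs finite third moments instead of exponential ones, and it allows a wider range of bandwidths.
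\end{abstract}

\noindent{\it Keywords:} conditioning, generated covariates, local linear estimator, multiplicative distortion, Nadaraya-Watson estimator.

\section{Introduction}

In covariate-adjusted regression, the curve $m(x)=E(Y|X=x)$ has to be recovered from observations of $U$, $\varphi(U)X$ and $\psi(U)Y$. The confounder $U$ is independent of $(X,Y)$, and neither $\varphi$ nor $\psi$ is known. The model is due to \c{S}ent\"urk and M\"uller~(2005). Cui et al.~(2009) fitted parametric curves after dividing the data by kernel estimators of the distortions. Delaigle, Hall and Zhou~(2016), referred to below as DHZ, made the second stage nonparametric too. Their main result, Theorem~4.1, gives the uniform rate and a pointwise expansion of the resulting Nadaraya-Watson estimator, and their Theorem~4.2 does the same for the local linear estimator. (We use the numbering of the arXiv version.)

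The difficulty is that the second stage smooths against covariates built from the same sample. General results on generated covariates were given by Sperlich~(2009) and Mammen et al.~(2012). Wu et al.~(2026) avoid the empirical process conditions of the latter by computing the first stage from a separate sample, which the estimators of DHZ do not do. The proof of DHZ, the only one we know of, bounds two derivatives of the first stage estimator, places it in a class of controlled entropy, and applies an empirical process lemma of Mammen et al.~(2012). It also expands the first stage uniformly, with boundary corrections, and analyses a $U$-statistic built from that expansion. The local linear estimator requires a second proof.

We prove both theorems together, using three observations.
\begin{enumerate}
\item The generated covariates do not involve the regression errors. Given the $(X_i,U_i)$'s, the effect of generating them on the noise term is a sum of independent variables, and its variance is all we need.
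\item Given the $U_i$'s, the random part of the first stage error is a fixed matrix applied to independent centred variables. We use only the size of its entries and of its row and column sums, so no expansion of this part is required.
\item Once the tangent line of $m$ is subtracted from the responses, both estimators are explicit functions of the same five kernel sums.
\end{enumerate}
The tools themselves are classical. DHZ already condition on the $(X_i,U_i)$'s to obtain their uniform rate; our point is that this also removes the empirical process argument from their limit theorem. We keep their grid argument and their Taylor expansion of the kernel. The tangent line decomposition is used for the local linear estimator by Mammen et al.~(2012) and by DHZ. Our matrix lemma combines truncation, as in Mack and Silverman~(1982), with the decomposition of Hoeffding~(1948), and it takes over the role of the variance calculation in Lemma~F.3 of DHZ. Our bounds on local linear weights are a random design version of those in Tsybakov~(2009, Section~1.6).

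Sections~\ref{sec:model} and~\ref{sec:method} recall the model and the estimators, and Section~\ref{sec:theory} states the results. The main proof is in Section~\ref{sec:proof}, and its two lemmas are proved in Section~\ref{sec:aux}. The Appendix, on which the main proof does not depend, treats the refined estimator of DHZ.

\section{Model and data}\label{sec:model}

The data are independent and identically distributed (i.i.d.) copies $(\tilde X_i,\tilde Y_i,U_i)$, $1\le i\le n$, of $(\tilde X,\tilde Y,U)$, where
\begin{equation}\label{model}
\tilde X=\varphi(U)X,\qquad \tilde Y=\psi(U)Y,\qquad Y=m(X)+\sigma(X)\varepsilon .
\end{equation}
Throughout, $X$, $U$ and $\varepsilon$ are mutually independent, $\sigma\ge0$, $E\varepsilon=0$, $E\varepsilon^2=1$ and $E\varphi(U)=E\psi(U)=1$. The variable $X$ has density $f_X$, and $U$ has a density $f_U$ that vanishes outside $[0,1]$.

\section{Methodology}\label{sec:method}

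\subsection{Basic method}\label{sec:basic}

Let $K$ and $L$ be kernels and let $h,g_1,g_2$ be bandwidths. Put $\bw(t)=(1,t)\T$ and $v_j=(U_j-u)/g$. The local linear weights at $u$, with bandwidth $g$, are
\begin{equation}\label{weights}
\ell_j(u;g)=\frac{L(v_j)}{ng}\,(1,0)\,\mathbf M(u)^{-1}\bw(v_j),\qquad
\mathbf M(u)=\frac1{ng}\sum_j L(v_j)\bw(v_j)\bw(v_j)\T .
\end{equation}
For positive $\varphi$ and $\psi$, DHZ estimate the distortions by
\begin{equation}\label{first}
\hat\varphi(u)=\frac{\sum_j\ell_j(u;g_1)|\tilde X_j|}{n^{-1}\sum_j|\tilde X_j|},\qquad
\hat\psi(u)=\frac{\sum_j\ell_j(u;g_2)|\tilde Y_j|}{n^{-1}\sum_j|\tilde Y_j|},
\end{equation}
and set $\hat X_i=\tilde X_i/\hat\varphi(U_i)$ and $\hat Y_i=\tilde Y_i/\hat\psi(U_i)$. The estimators of $m(x)$ are the values of $c_0$ that minimize
\begin{equation}\label{second}
\sum_i K\{(\hat X_i-x)/h\}\,\{\hat Y_i-c_0-c_1(\hat X_i-x)\}^2,
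\end{equation}
with $c_1=0$ for $\hat m_\NW(x)$ and with $c_1$ free for $\hat m_\LL(x)$. Undefined inverses are set to zero; the proofs show that this convention plays no role asymptotically.

\subsection{Refined procedure}\label{sec:refined}

When $\varphi$ may vanish but $EX$ and $EY$ do not, DHZ omit all absolute values in \eqref{first}. The numerator $\hat\varphi_0$ of $\hat\varphi$ then estimates $\varphi_0=\varphi\,EX$. For a fixed $\rho>0$, the sum in \eqref{second} is restricted to the indices with $|\hat\varphi_0(U_i)|\ge\rho$. We denote the resulting estimators by $\hat m_\NW(x;\rho)$ and $\hat m_\LL(x;\rho)$.

\section{Theoretical properties}\label{sec:theory}

We work under the following conditions.
\begin{itemize}
\item[(A1)] $E|Y|>0$, and $\varphi$ and $\psi$ are positive on $[0,1]$.
\item[(A2)] On $[0,1]$, $f_U$ is continuous and positive, and $\varphi$ and $\psi$ are twice continuously differentiable.
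\item[(A3)] $\sigma$ is continuous, $f_X$ has one continuous derivative, and $m$ has two.
\item[(A4)] $E(|X|^3+|Y|^3+|\varepsilon|^3)<\infty$.
\item[(A5)] $K$ and $L$ are symmetric densities with two continuous derivatives on $\mathbb R$, and they vanish outside $[-1,1]$.
\item[(A6)] $h$, $g_1$ and $g_2$ tend to zero and are eventually at least $n^{-1/3}\log n$, and $g_1^2=o(h)$.
\end{itemize}

Conditions (B1)--(B5) of DHZ imply (A1)--(A5). For (A4), note that they assume exponential moments for $X$ and $\varepsilon$ and bounded $m''$ and $\sigma$, so that $|Y|\le C(1+X^2+|\varepsilon|)$ has moments of all orders. The bandwidths in their uniform result are those of part (i) below, and they satisfy (A6). For the pointwise expansion they take $h\asymp n^{-\alpha_0}$ and $g_\nu\asymp n^{-\beta_\nu}$ with exponents in $(0,1/3)$, and require $\beta_1\ge1/5$ and $\alpha_0<1/2-\beta_1$. For exponents in $(0,1/3)$, (A6) asks only that $\alpha_0<2\beta_1$, which follows from $\beta_1\ge 1/5$. Thus the next two theorems contain Theorems~4.1 and~4.2 of DHZ.

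Write $\mu_k=\int t^kK(t)\,dt$, $\mu_{L,2}=\int t^2L(t)\,dt$ and $r_n=g_1^2+g_2^2+h^2+(nh)^{-1/2}$, and define
\begin{gather*}
\gamma_1=\tfrac12\mu_{L,2}\,E\{\varphi''(U)/\varphi(U)\},\qquad
\gamma_2=\tfrac12\mu_{L,2}\,E\{\psi''(U)/\psi(U)\},\\
V(x)=\frac{\sigma^2(x)\int K^2}{nhf_X(x)},\qquad
\tilde B(x)=xm'(x)\gamma_1g_1^2-m(x)\gamma_2g_2^2,\\
B_1(x)=\tfrac12m''(x)\mu_2h^2,\qquad
B_0(x)=B_1(x)+m'(x)\mu_2h^2f_X'(x)/f_X(x).
\end{gather*}

\begin{theorem}\label{th1}
Suppose that {\rm(A1)--(A6)} hold and that $f_X>0$ on $[a,b]$.
\begin{itemize}
\item[(i)] If $h\asymp g_1\asymp g_2\asymp(n^{-1}\log n)^{1/5}$, then
\[
\sup_{x\in[a,b]}|\hat m_\NW(x)-m(x)|=O_P\{(n^{-1}\log n)^{2/5}\}.
\]
\item[(ii)] For each $x\in[a,b]$,
\[
\hat m_\NW(x)-m(x)=\sqrt{V(x)}\,N(x)+B_0(x)+\tilde B(x)+o_P(r_n),
\]
where $N(x)$ converges in distribution to a standard normal variable.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
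Theorem~\ref{th1} remains true when $\hat m_\NW$ and $B_0$ are replaced by $\hat m_\LL$ and $B_1$.
\end{theorem}

For the refined procedure, let $p=P\{|\varphi_0(U)|\ge\rho\}$. In place of (A1) we assume:
\begin{itemize}
\item[(A1$'$)] $EX\ne0$, $EY\neq0$, $\psi>0$ on $[0,1]$, $p>0$, and $P\{\,||\varphi_0(U)|-\rho|\le s\}=O(s)$ as $s\downarrow0$.
\end{itemize}
The last two requirements hold if, as in DHZ, $\rho<\max|\varphi_0|$ and the equation $|\varphi_0(u)|=\rho$ has finitely many solutions, with $\varphi'\ne0$ at each.

\begin{theorem}\label{th3}
With {\rm(A1$'$)} in place of {\rm(A1)}, Theorems~\ref{th1} and~\ref{th2} hold for $\hat m_\NW(x;\rho)$ and $\hat m_\LL(x;\rho)$, provided that $V$ is divided by $p$ and the expectations in $\gamma_1$ and $\gamma_2$ are taken conditionally on $|\varphi_0(U)|\ge\rho$.
\end{theorem}

\begin{remark}
The term $\tilde B(x;\rho)$ in Theorem~4.3 of the arXiv version of DHZ is $p$ times ours. A factor appears to have been lost there: their Appendix~E computes the product of the bias and a density estimator, and that estimator converges to $pf_X(x)$.
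\end{remark}

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}\label{sec:proof}

\subsection{Preliminaries}

We write $C$ for a generic constant, and $g$ for any one of the three bandwidths. Define the relative errors $\Delta_{1i}=\varphi(U_i)/\hat\varphi(U_i)-1$ and $\Delta_{2i}=\psi(U_i)/\hat\psi(U_i)-1$, so that
\[
\hat X_i=X_i(1+\Delta_{1i}),\qquad \hat Y_i=Y_i(1+\Delta_{2i}).
\]
Let $\mathcal F$ be the $\sigma$-field generated by all the $(X_j,U_j)$'s. The $\hat X_i$'s are $\mathcal F$-measurable, and the $\varepsilon_i$'s are independent of $\mathcal F$.

For $\nu=1,2$ put $\delta_\nu=g_\nu^2+\{\log n/(ng_\nu)\}^{1/2}$. By (A6), $\delta_\nu\le g_\nu^2+n^{-1/3}$ for large $n$, and both $g_1^2$ and $n^{-1/3}$ are $o(h)$. Since $n^{-2/3}/h=(nh)^{-1/2}(n^{1/3}h)^{-1/2}$, it follows that
\begin{equation}\label{rates}
\delta_1=o(h),\qquad \delta_1(\delta_1+\delta_2)/h=o(r_n).
\end{equation}

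We use two standard inequalities. Bernstein's inequality states that independent centred variables with $|\zeta_j|\le c$ and $\sum_jE\zeta_j^2\le v$ satisfy $P(|\sum_j\zeta_j|>y)\le2\exp\{-y^2/(2v+2cy/3)\}$ for $y>0$. The Dvoretzky-Kiefer-Wolfowitz inequality (Massart, 1990) states that the empirical distribution function $F_n$ of an i.i.d.\ sample from $F$ satisfies $P(\sqrt n\sup|F_n-F|>y)\le2e^{-2y^2}$. Integrating by parts, as in Nadaraya~(1965), we deduce that for $Z=X$ or $U$, and any fixed compactly supported $G$ of bounded variation,
\begin{equation}\label{design}
\sup_{z\in\mathbb R}\Big|\frac1{ng}\sum_iG\Big(\frac{Z_i-z}{g}\Big)-\int G(t)f_Z(z+gt)\,dt\Big|=O_P(n^{-1/2}/g)=o_P(1).
\end{equation}

The following lemmas are proved in Section~\ref{sec:aux}. In both, $W_i$ is a function of $(X_i,Y_i)$, the same for each $i$ but possibly depending on $n$, such that
\begin{equation}\label{W}
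E|W_1|=O(1),\qquad EW_1^2=O(1/h).
\end{equation}

\begin{lemma}\label{matrix}
Let $\xi=(\xi_1,\dots,\xi_n)\T$ have i.i.d.\ entries from a fixed distribution with mean zero and $E|\xi_1|^3<\infty$. Let $A$ be a random $n\times n$ matrix, independent of $\xi$, with $\max_{i,j}|A_{ij}|=O_P\{(ng)^{-1}\}$.
\begin{itemize}
\item[(i)] If $\max_i\sum_j|A_{ij}|=O_P(1)$, then $\max_i|(A\xi)_i|=O_P[\{\log n/(ng)\}^{1/2}]$.
\item[(ii)] If $\max_j\sum_i|A_{ij}|=O_P(1)$, and the pairs $(W_i,\xi_i)$ are i.i.d.\ and jointly independent of $A$, then $n^{-1}\sum_iW_i(A\xi)_i=o_P\{(nh)^{-1/2}\}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{stage}
For $\nu=1,2$,
\[
\max_i|\Delta_{\nu i}|=O_P(\delta_\nu),\qquad
n^{-1}\sum_iW_i\Delta_{\nu i}=-\gamma_\nu g_\nu^2\,EW_1+o_P(r_n).
\]
\end{lemma}

\subsection{Reduction to five sums}

For $x\in[a,b]$, let $t_i=(X_i-x)/h$, $\hat t_i=(\hat X_i-x)/h$ and $K_k(t)=t^kK(t)$, and denote local averages by
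\[
\av{y_i}=(nh)^{-1}\sum_iy_i\,I(|t_i|\le2).
\]
All statements in this subsection are uniform in $x\in[a,b]$. By \eqref{design}, $\av{1}=O_P(1)$.

Lemma~\ref{stage} and \eqref{rates} give $\max_i|\Delta_{1i}|=o_P(h)$. Hence, on an event in $\mathcal F$ of probability tending to one, $|\hat t_i|\le1$ implies $|X_i|\le C$, then $|\hat t_i-t_i|=|X_i\Delta_{1i}|/h\le1$, and so $|t_i|\le2$. We work on this event, where the indicator in $\av{\cdot}$ is redundant whenever $y_i$ has the factor $K(\hat t_i)$. As $K_k$ is Lipschitz,
\begin{equation}\label{e}
e_{ki}\equiv K_k(\hat t_i)-K_k(t_i)=O_P(\delta_1/h)\quad\text{uniformly over the $i$ with }|t_i|\le2 .
\end{equation}

Subtracting the tangent line of $m$ at $x$, we have
\[
\hat Y_i-m(x)-m'(x)(\hat X_i-x)=q_i+D_i+\sigma(X_i)\varepsilon_i,
\]
where
\[
q_i=m(X_i)-m(x)-m'(x)(X_i-x),\qquad D_i=Y_i\Delta_{2i}-m'(x)X_i\Delta_{1i}.
\]
Uniformly over the $i$ with $|t_i|\le2$,
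\begin{equation}\label{qD}
q_i=\tfrac12m''(x)h^2t_i^2+o(h^2),\qquad |q_i|+|D_i|\le O_P(h^2+\delta_1+\delta_2)\,(1+|Y_i|).
\end{equation}
Define
\[
S_k=\av{K_k(\hat t_i)}\quad(k=0,1,2),\qquad
T_k=\av{K_k(\hat t_i)\{q_i+D_i+\sigma(X_i)\varepsilon_i\}}\quad(k=0,1).
\]
Solving the least squares problems at \eqref{second} gives the identities
\begin{equation}\label{five}
\hat m_\NW(x)-m(x)=\frac{T_0+hm'(x)S_1}{S_0},\qquad
\hat m_\LL(x)-m(x)=\frac{S_2T_0-S_1T_1}{S_0S_2-S_1^2}.
\end{equation}
By \eqref{design} and \eqref{e},
\begin{equation}\label{S}
S_k=\mu_kf_X(x)+O_P(h+\delta_1/h)=\mu_kf_X(x)+o_P(1).
\end{equation}
Since $\mu_0=1$, $\mu_1=0$ and $\mu_2>0$, the denominators in \eqref{five} are bounded away from zero with probability tending to one.

\subsection{Proof of (i)}

Here $\delta_1$, $\delta_2$ and $\{\log n/(nh)\}^{1/2}$ are all of order $h^2$, and \eqref{S} gives $S_1=O_P(h)$. By \eqref{five}, it suffices to prove that $\sup_x|T_k|=O_P(h^2)$.

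Let $\xi_i$ be either $\varepsilon_i$ or $|\varepsilon_i|-E|\varepsilon|$. We claim that
\begin{equation}\label{noise}
\sup_{x\in[a,b]}|\av{K_k(\hat t_i)\sigma(X_i)\xi_i}|=O_P(h^2).
\end{equation}
At $n$ equally spaced points $x$ of $[a,b]$, these averages form a vector $A\xi$. The matrix $A$ is $\mathcal F$-measurable, with entries $O\{(nh)^{-1}\}$ and absolute row sums at most $C\sup_x\av1$. So Lemma~\ref{matrix}(i) gives \eqref{noise} on the grid. As a function of $x$, the average has Lipschitz constant at most $C(nh^2)^{-1}\sum_i|\xi_i|=O_P(h^{-2})$. Passing from the grid to $[a,b]$ therefore costs $O_P\{(nh^2)^{-1}\}=o_P(h^2)$, which proves the claim.

With $\xi_i=\varepsilon_i$, \eqref{noise} bounds the noise term in $T_k$. With $\xi_i=|\varepsilon_i|-E|\varepsilon|$, it shows that $\sup_x\av{K(\hat t_i)(1+|Y_i|)}=O_P(1)$. Since $|K_k|\le K$, \eqref{qD} now shows that the rest of $T_k$ is also $O_P(h^2)$, uniformly in $x$.\qed

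\subsection{Proof of (ii)}

Fix $x\in[a,b]$. By Markov's inequality, $\av{1+|Y_i|}=O_P(1)$.

\medskip\noindent{\it Step 1. Replacing $\hat t_i$ by $t_i$ in $T_k$.}
From \eqref{e}, \eqref{qD} and \eqref{rates},
\begin{equation}\label{drift}
\av{e_{ki}(q_i+D_i)}=O_P\{(\delta_1/h)(h^2+\delta_1+\delta_2)\}=o_P(r_n).
\end{equation}
Since the $e_{ki}$'s are $\mathcal F$-measurable,
\begin{equation}\label{key}
E\big\{\av{e_{ki}\sigma(X_i)\varepsilon_i}^2\,\big|\,\mathcal F\big\}=(nh)^{-1}\av{e_{ki}^2\sigma^2(X_i)}=o_P\{(nh)^{-1}\}.
\end{equation}
By the conditional Chebyshev inequality, the replacement changes $T_k$ by $o_P(r_n)$.

\medskip\noindent{\it Step 2. Evaluating $T_k$.}
By \eqref{qD} and \eqref{design},
\[
\av{K_k(t_i)q_i}=\tfrac12m''(x)f_X(x)\mu_{k+2}h^2+o_P(h^2).
\]
The variables $W_i=h^{-1}K_k(t_i)Y_i$ and $W_i=h^{-1}K_k(t_i)X_i$ satisfy \eqref{W}, and their means tend to $\mu_kf_X(x)m(x)$ and $\mu_kf_X(x)x$, respectively. Lemma~\ref{stage} thus gives
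\[
\av{K_k(t_i)D_i}=\mu_kf_X(x)\tilde B(x)+o_P(r_n).
\]
Computing variances and using the continuity of $\sigma$, we find that
\[
\av{K_k(t_i)\varepsilon_i}=O_P\{(nh)^{-1/2}\},\qquad
\av{K_k(t_i)\{\sigma(X_i)-\sigma(x)\}\varepsilon_i}=o_P\{(nh)^{-1/2}\}.
\]
Put $N(x)=(nh)^{1/2}\av{K(t_i)\varepsilon_i}/\{f_X(x)\int K^2\}^{1/2}$. This is a sum of i.i.d.\ centred variables whose variances add up to $1+o(1)$ and whose absolute third moments add up to $O\{(nh)^{-1/2}\}$. It is asymptotically standard normal by Lyapunov's theorem. Altogether,
\begin{equation}\label{T}
T_0=f_X(x)\big\{\sqrt{V(x)}\,N(x)+B_1(x)+\tilde B(x)\big\}+o_P(r_n),\qquad T_1=O_P(r_n).
\end{equation}
With \eqref{five} and \eqref{S}, this proves Theorem~\ref{th2}(ii).

\medskip\noindent{\it Step 3. The extra term in $\hat m_\NW$.}
Since $K_1''$ is bounded and $\hat t_i-t_i=X_i\Delta_{1i}/h$, Taylor's formula gives
\[
hS_1=h\av{K_1(t_i)}+\av{K_1'(t_i)X_i\Delta_{1i}}+O_P(\delta_1^2/h).
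\]
By \eqref{design}, the first term is $\mu_2f_X'(x)h^2+o(h^2)+O_P(n^{-1/2})$. The second is $o_P(r_n)$, by Lemma~\ref{stage} applied to $W_i=h^{-1}K_1'(t_i)X_i$, whose mean tends to $xf_X(x)\int K_1'=0$. The third is $o_P(r_n)$ by \eqref{rates}. Hence $hS_1=\mu_2f_X'(x)h^2+o_P(r_n)$. With \eqref{five}, \eqref{S} and \eqref{T}, this proves Theorem~\ref{th1}(ii).\qed

\section{Proofs of the auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{matrix}]
Discarding an event of arbitrarily small probability and conditioning on $A$, we may suppose that $A$ is deterministic and that its bounds hold with $O$ in place of $O_P$.

(i) Let $s=\{\log n/(ng)\}^{1/2}$, so that $n^{-1/2}\le s\le n^{-1/3}$ for large $n$, and let $\xi_j'=\xi_jI(|\xi_j|\le n^{1/3})$. The third moment gives $nP(|\xi_1|>n^{1/3})\to0$ and $|E\xi_1'|\le n^{-2/3}E|\xi_1|^3=o(s)$. It therefore suffices to bound the sums $\sum_jA_{ij}(\xi_j'-E\xi_j')$. Each has variance at most $C/(ng)$ and terms bounded by $Cn^{1/3}/(ng)$. By Bernstein's inequality, its absolute value exceeds $\lambda s$ with probability at most
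\[
2\exp\Big\{-\frac{\lambda^2ngs^2}{C(1+\lambda n^{1/3}s)}\Big\}\le2\exp\Big\{-\frac{\lambda^2\log n}{C(1+\lambda)}\Big\}.
\]
Take $\lambda$ large and sum over the $n$ rows.

(ii) With $W_i^\circ=W_i-EW_1$,
\[
\sum_iW_i(A\xi)_i=EW_1\sum_j\Big(\sum_iA_{ij}\Big)\xi_j+\sum_iA_{ii}W_i^\circ\xi_i+\sum_{i\ne j}A_{ij}W_i^\circ\xi_j .
\]
The first term has variance $O(n)$. By the Cauchy-Schwarz inequality, the second has expected absolute value $O(g^{-1}h^{-1/2})$. In the square of the third, $W_i^\circ\xi_jW_k^\circ\xi_l$ has mean zero unless $\{i,j\}=\{k,l\}$, so its second moment is at most $2n^2\max_{i,j}A_{ij}^2\,EW_1^2\,E\xi_1^2=O(g^{-2}h^{-1})$. After division by $n$, the total is
\[
O_P\big[(nh)^{-1/2}\{h^{1/2}+(ng^2)^{-1/2}\}\big]=o_P\{(nh)^{-1/2}\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stage}]
We take $\nu=1$ and write $g=g_1$ and $\ell_j(u)=\ell_j(u;g)$. For $\nu=2$, replace $(X,\varphi,g_1)$ by $(Y,\psi,g_2)$.

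By \eqref{design}, uniformly in $u\in[0,1]$,
\[
\mathbf M(u)=\int L(t)\bw(t)\bw(t)\T f_U(u+gt)\,dt+o_P(1).
\]
If $g\le1/2$, then $f_U(u+gt)\ge\min_{[0,1]}f_U$ for all $t$ in at least one of $[-1,0]$ and $[0,1]$, and $L$ has mass $1/2$ on each. So the smallest eigenvalue of the integral is bounded away from zero, and uniformly in $u$ and $j$,
\[
|\ell_j(u)|\le O_P\{(ng)^{-1}\}\,I(|U_j-u|\le g).
\]
Also by \eqref{design}, the largest number of $U_j$'s in an interval of length $2g$ is $O_P(ng)$. Consequently the matrix
\[
A_{ij}=\ell_j(U_i)\varphi(U_j)/\varphi(U_i),
\]
which depends only on the $U_i$'s, satisfies all three bounds in Lemma~\ref{matrix}.

Next consider $d_i=\sum_jA_{ij}-1$. By \eqref{weights}, $\sum_j\ell_j(u)=1$ and $\sum_j\ell_j(u)v_j=0$, so Taylor's formula gives, uniformly in $i$,
\[
d_i=\tfrac12g^2\kappa(U_i)\varphi''(U_i)/\varphi(U_i)+o_P(g^2),\qquad \kappa(u)=\sum_j\ell_j(u)v_j^2 .
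\]
The bound on the weights gives $\sup_u|\kappa(u)|=O_P(1)$. Uniformly on $[g,1-g]$, \eqref{design} gives $\mathbf M(u)=f_U(u)\,\mathrm{diag}(1,\mu_{L,2})+o_P(1)$ and $\kappa(u)=\mu_{L,2}+o_P(1)$. Only a fraction $O_P(g)$ of the $U_i$'s lie outside that interval. By the law of large numbers,
\begin{equation}\label{d}
\max_i|d_i|=O_P(g^2),\qquad n^{-1}\sum_id_i=\gamma_1g^2+o_P(g^2).
\end{equation}

Now put $\xi_j=|X_j|/E|X|-1$. Since $E\varphi(U)=1$, the denominator of $\hat\varphi$ in \eqref{first} is $E|X|+O_P(n^{-1/2})$, and so
\[
\hat\varphi(U_i)/\varphi(U_i)=\{1+O_P(n^{-1/2})\}\{1+d_i+(A\xi)_i\}.
\]
By \eqref{d} and Lemma~\ref{matrix}(i), $\max_i|d_i+(A\xi)_i|=O_P(\delta_1)$. Taking reciprocals, we obtain
\begin{equation}\label{Delta}
\Delta_{1i}=-d_i-(A\xi)_i+O_P(\delta_1^2+n^{-1/2})
\end{equation}
uniformly in $i$, which proves the first assertion.

For the second, multiply \eqref{Delta} by $W_i$ and average. The remainder contributes $o_P(r_n)$, because $n^{-1}\sum_i|W_i|=O_P(1)$ and $\delta_1^2\le2g^4+2n^{-2/3}$. So does the term in $A\xi$, by Lemma~\ref{matrix}(ii), because the $(X_i,Y_i)$'s are independent of the $U_i$'s. Finally, given the $U_i$'s, $n^{-1}\sum_iW_id_i$ has mean $EW_1\cdot n^{-1}\sum_id_i$ and variance $O_P\{g^4/(nh)\}$. The assertion follows from \eqref{d}.
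\end{proof}

\appendix
\section{Proof of Theorem~\ref{th3}}

Let $I_i=I\{|\varphi_0(U_i)|\ge\rho\}$ and $\hat I_i=I\{|\hat\varphi_0(U_i)|\ge\rho\}$. We repeat the proof in Section~\ref{sec:proof} with $K_k(\hat t_i)$ multiplied by $\hat I_i$ and $K_k(t_i)$ multiplied by $I_i$. Since $\hat I_i$ is $\mathcal F$-measurable and free of $x$, the conditioning and grid arguments are unaffected. Three points need checking.

\medskip\noindent{\it Step 1. The first stage.}
In the proof of Lemma~\ref{stage}, take $\xi_j=X_j/EX-1$, or $\xi_j=Y_j/EY-1$ for $\nu=2$. The same bounds, applied to the matrix $\ell_j(U_i)\varphi(U_j)$ without division by $\varphi(U_i)$, give
\begin{equation}\label{phi0}
\max_i|\hat\varphi_0(U_i)-\varphi_0(U_i)|=O_P(\delta_1).
\end{equation}
So, with probability tending to one, $I_i=\hat I_i=0$ whenever $|\varphi_0(U_i)|<\rho/2$. We drop these indices from all second stage sums and set the corresponding rows of $A$ to zero. For the other indices $1/\varphi(U_i)$ is bounded, so \eqref{Delta} and the bound $\Delta_{\nu i}=O_P(\delta_\nu)$ hold uniformly as before. The matrix $I_iA_{ij}$ still depends only on the $U_i$'s, and $n^{-1}\sum_iI_id_i=p\gamma_\nu g_\nu^2+o_P(g_\nu^2)$, with $\gamma_\nu$ as in Theorem~\ref{th3}. Hence
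\[
n^{-1}\sum_iI_iW_i\Delta_{\nu i}=-p\gamma_\nu g_\nu^2\,EW_1+o_P(r_n).
\]

\medskip\noindent{\it Step 2. The design.}
Given the $U_i$'s, the $X_i$'s with $I_i=1$ are an i.i.d.\ sample from $f_X$ of size $np+O_P(n^{1/2})$. Thus \eqref{design} holds for $Z=X$, uniformly in $z\in[a,b]$, with the factor $I_i$ in the sum and $pf_X$ in place of $f_X$. Likewise, $N(x)$ is asymptotically standard normal when it is defined with the factor $I_i$ and with $pf_X$.

\medskip\noindent{\it Step 3. The difference between $\hat I_i$ and $I_i$.}
Let $J_i=I\{\,||\varphi_0(U_i)|-\rho|\le\lambda\delta_1\}$. By \eqref{phi0}, if the constant $\lambda$ is large, then $|\hat I_i-I_i|\le J_i$ for all $i$ outside an event of arbitrarily small probability. Moreover $J_i$ is independent of $(X_i,Y_i)$, and $EJ_i=O(\delta_1)$ by (A1$'$). Markov's inequality gives
\[
\sup_x\av{J_i}\le(nh)^{-1}\sum_iJ_i=O_P(\delta_1/h),\qquad
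\av{J_i(1+|Y_i|)}=O_P(\delta_1)\quad\text{for fixed }x .
\]
The right side of \eqref{e} gains a term bounded by $CJ_i$. By the first bound, \eqref{S} holds with $pf_X$ in place of $f_X$, and part (i) follows as before. By the second, the new term adds $O_P\{\delta_1(h^2+\delta_1+\delta_2)\}$ to \eqref{drift}, $O_P\{\delta_1/(nh)\}$ to \eqref{key}, and $O_P(h\delta_1)=o_P(h^2)$ to $hS_1$. All three are negligible. Part (ii) therefore holds with $pf_X$ in place of $f_X$, which divides $V$ by $p$ and leaves $B_0$ and $B_1$ unchanged.\qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Cui, X., Guo, W., Lin, L. and Zhu, L. (2009). Covariate-adjusted nonlinear regression. {\it Ann. Statist.} {\bf37} 1839--1870.
\item Delaigle, A., Hall, P. and Zhou, W.-X. (2016). Nonparametric covariate-adjusted regression. {\it Ann. Statist.} {\bf44} 2190--2220. arXiv:1601.02739.
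\item Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. {\it Ann. Math. Statist.} {\bf19} 293--325.
\item Mack, Y. P. and Silverman, B. W. (1982). Weak and strong uniform consistency of kernel regression estimates. {\it Z. Wahrsch. Verw. Gebiete} {\bf61} 405--415.
\item Mammen, E., Rothe, C. and Schienle, M. (2012). Nonparametric regression with nonparametrically generated covariates. {\it Ann. Statist.} {\bf40} 1132--1170.
\item Massart, P. (1990). The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality. {\it Ann. Probab.} {\bf18} 1269--1283.
\item Nadaraya, E. A. (1965). On non-parametric estimates of density functions and regression curves. {\it Theory Probab. Appl.} {\bf10} 186--190.
\item \c{S}ent\"urk, D. and M\"uller, H.-G. (2005). Covariate-adjusted regression. {\it Biometrika} {\bf92} 75--89.
\item Sperlich, S. (2009). A note on non-parametric estimation with predicted variables. {\it Econom. J.} {\bf12} 382--395.
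\item Tsybakov, A. B. (2009). {\it Introduction to Nonparametric Estimation}. Springer, New York.
\item Wu, J., Bonvini, M., Kennedy, E. H., Brand, J. E. and Xie, Y. (2026). On regression with estimated covariates and conditional effects given the propensity score. arXiv:2607.27685.
\end{list}

\end{document}
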